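\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp estimates for Koppelman formulas on singular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the hypersurfaces of dimension $n\ge2$, with arbitrary singularities,
on which all Andersson--Samuelsson Koppelman operators in a natural class map $L^p$ to
$L^s$, $p<s$, or to $C^\alpha$. The criterion yields $L^2$- and H\"older estimates at all
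Gorenstein terminal threefold singularities. In contrast, in every dimension $n\ge3$ there
is a canonical singularity at which no Koppelman operator is bounded on $L^2$. For the
du Val singularities we find the exact range of $L^p$--$L^s$ estimates, the optimal
H\"older exponent for the $\dbar$-equation, and the exact range of the $L^p$-homotopy formula.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the regularity of integral solution operators for the
$\dbar$-equation on singular varieties. In $\C^n$, the Koppelman operators map $L^p$ to
$L^s$ with $1/s=1/p-1/(2n)$ if $1<p<2n$, and to $C^{1-2n/p}$ if $2n<p<\infty$. On any variety
of pure dimension, Andersson and Samuelsson \cite{AS} constructed integral operators $\K$
such that
\begin{equation}\label{eq:kop}
\varphi=\dbar\K\varphi+\K\dbar\varphi
\end{equation}
on the regular part, for smooth $(0,q)$-forms $\varphi$ with $q\ge1$. Their kernels contain
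a meromorphic factor, the structure form $\omega$, which is in general unbounded near the
singular set. It is therefore not clear on which function spaces $\K$ acts.

L\"ark\"ang and Ruppenthal \cite[Theorem 1.1]{LR1} proved that on the $A_1$-singularity, $\K$
is bounded on $L^p$ for $p>4/3$ and maps $L^\infty$ to $C^0$. This was extended to cones over
smooth complete intersections of low degree in \cite{LR2}, and to all du Val singularities
in \cite{ALRSW}. In these cases $\K$ is bounded on $L^p$ as soon as $\omega\in L^{p'}$, where
$1/p+1/p'=1$. A normal hypersurface has canonical singularities precisely when
$\omega\in L^2_{\rm loc}$, so one would like $\K$ to be bounded on $L^2$ for all canonical
hypersurfaces. We show that this is false in every dimension $n\geq3$, and we find the
condition that has to replace the integrability of $\omega$.

Let $U\subset\C^{n+1}$ be a ball, $n\ge2$, let $f$ be a reduced holomorphic function near
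$\overline U$, and put $X=\{\zeta\in U: f(\zeta)=0\}$. Nothing is assumed about the
singularities. The structure form is the Poincar\'e residue, given by
$df\wedge\omega=d\zeta_1\wedge\dots\wedge d\zeta_{n+1}$, so $|\omega|$ is a constant times $1/|df|$.
A \emph{Koppelman operator} takes forms on $D'=X\cap\Omega'$ to forms on $D=X\cap\Omega$, where
$\Omega\Subset\Omega'\Subset U$ are concentric balls; see Section~\ref{sec:kernel}. It depends on
a cut-off function and on a \emph{Hefer form}, that is, a holomorphic map
$h\colon U\times U\to\C^{n+1}$ with
\[
\sum_j h_j(\zeta,z)\eta_j=f(\zeta)-f(z),\qquad \eta=\zeta-z .
\]
The \emph{standard} Hefer form is $h^0=\int_0^1df(z+\lambda\eta)\,d\lambda$. We call $h$, and the
operator, \emph{tame} if
\[
|h(\zeta,z)|\lesssim r^{-1}\sup_{B(\zeta,r)}|f|\qquad\text{for }\zeta\in X,\ |\eta|\le r .
\]
Here and below, estimates on balls are meant for small $r$, locally uniformly in the centre.
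The standard form is tame. So is every Hefer form if $X$ has at most double points, and
every homogeneous Hefer form on a cone with an isolated singularity.
We say that $X$ satisfies $(G_{p,\theta})$ if
\begin{equation}\tag{$G_{p,\theta}$}
\Big(\sup_{B(\xi,r)}|f|\Big)\,\|\omega\|_{L^{p'}(X\cap B(\xi,r))}\lesssim r^\theta,\qquad \xi\in X .
\end{equation}

\begin{thm}\label{thm:main}
Let $1<p\le\infty$.

\smallskip
(i) Let $p<s<\infty$ and $1\le q\le n$. All tame Koppelman operators are bounded from
$L^p_{0,q}(D')$ to $L^s_{0,q-1}(D)$ if and only if $X$ satisfies $(G_{p,\theta})$ with
$\theta=2n-2n/s$. In that case they are compact from $L^p_{0,q}(D')$ to $L^p_{0,q-1}(D)$.

\smallskip
(ii) Let $0<\alpha<1$. All tame Koppelman operators are bounded from $L^p_{0,q}(D')$ to
$C^\alpha_{0,q-1}(\overline D)$ for $q=1,\dots,n$ if and only if $X$ satisfies $(G_{p,\theta})$ with
$\theta=2n+\alpha$.
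\end{thm}

For a single operator, tame or not, Proposition~\ref{prop:test} gives a criterion which is
exact up to the endpoint in $s$.

As a first application, consider \emph{compound du Val} singularities. These are given, in
suitable coordinates and up to a unit, by $f=t^2+g(x,y,v)$, $v\in\C^{n-2}$, where
$t^2+g(x,y,0)$ is a du Val singularity. They need not be isolated. By Reid \cite{Re}, they
include all Gorenstein terminal threefold singularities.

\begin{cor}\label{cor:cdv}
If $X$ has only compound du Val singularities, then every Koppelman operator is compact from
$L^p_{0,q}(D')$ to $L^p_{0,q-1}(D)$ for $2\le p\le\infty$, and bounded from $L^\infty_{0,q}(D')$ to
$C^{1/2}_{0,q-1}(\overline D)$. In particular, the $\mathcal A$-forms of \cite{AS}, obtained from
smooth forms by repeatedly applying these operators and multiplying by smooth forms, are of
class $C^{1/2}$.
\end{cor}

This does not extend from terminal to canonical singularities, for any choice of Hefer form.

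\begin{thm}\label{thm:counter}
The following hypersurfaces in $\C^{n+1}$ have an isolated canonical singularity at $0$.
Let $\K$ be any Koppelman operator on them with $0\in D$.

\smallskip
(i) On $\{t^2+y^3+x_1^{10}+\dots+x_{n-1}^{10}=0\}$, $n\ge3$, $\K$ is unbounded from
$L^2_{0,1}(D')$ to $L^2(D)$.

\smallskip
(ii) On $\{t^2+y^6+x_1^{13}+\dots+x_{n-1}^{13}=0\}$, $n\ge6$, $\K$ is unbounded from
$L^p_{0,1}(D')$ to $L^p(D)$ for every $1\le p\le\infty$.
\end{thm}

The defect lies in the kernels, since the strong $\dbar$-equation is locally solvable in
$L^2$ at all canonical singularities \cite{Ru2}.

In dimension two the canonical singularities are the du Val singularities
$f=t^2+g(x,y)$ of the following table. We always take $0\in D$ for them.
\[
\begin{array}{c|c|ccc|cc}
 & g & a & b & \beta & p_0 & p_*\\ \hline
A_l,\ l\ge1 & y^2+x^{l+1} & 0&2&(l+1)/2 & (2l+6)/(l+5) & 2\\
D_l,\ l\ge4 & x(y^2+x^{l-2}) & 1&2&(l-2)/2 & 2l/(l+1) & 8/3\\
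E_6 & y^3+x^4 & 0&3&4/3 & 7/4 & 14/5\\
E_7 & y^3+x^3y & 0&3&3/2 & 20/11 & 20/7\\
E_8 & y^3+x^5 & 0&3&5/3 & 32/17 & 32/11
\end{array}
\]
In each case $g=x^a\prod_{i=1}^b(y-c_ix^\beta)$ with distinct constants $c_i$. Put
\[
\tau(u)=(\beta-1)\max\Big(0,\frac b2-\frac2u\Big).
\]

\begin{thm}\label{thm:duval}
Let $X$ be a du Val singularity and $\K_0$ a Koppelman operator with the standard Hefer form.

\smallskip
(i) Let $1\le p\le\infty$ and $1\le s<\infty$. Then $\K_0$ is bounded from $L^p_{0,q}(D')$ to
$L^s_{0,q-1}(D)$ for both $q=1$ and $q=2$ if and only if
\begin{equation}\label{eq:range}
p>p_0\qquad\text{and}\qquad \frac4s\ge\frac4p-1+\tau(p'),
\end{equation}
where the pair $(p,s)=(2,4)$ is excluded for $A_l$, $l\ge2$, and $D_l$, $l\ge5$.
No other Hefer form gives a larger range.

\smallskip
(ii) Let $4<p\le\infty$. Then $\K_0$ is bounded from $L^p_{0,q}(D')$ to
$C^\alpha_{0,q-1}(\overline D)$, where
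\[
\alpha=1-\frac4p\quad\text{for }A_l,\qquad
\alpha=\frac23\Big(1-\frac4p\Big)\quad\text{for }D_l,E_6,E_7,E_8 .
\]
The value $\alpha=1$ stands for the modulus of continuity $\delta\log(1/\delta)$. If $\alpha<1$, no
solution operator for $\dbar$ on $(0,1)$-forms achieves a larger exponent.
\end{thm}

Boundedness of $\K$ does not by itself give \eqref{eq:kop} for $L^p$-forms. Let $\dbar_w$ be
the $\dbar$-operator on $L^p$ in the sense of distributions on $X_\reg$. On du Val
singularities the formula holds in the following exact range.

\begin{thm}\label{thm:homotopy}
Let $X$ be a du Val singularity and $\K$ any Koppelman operator. If $p\ge p_*$, then
\eqref{eq:kop} holds for all $\varphi\in\Dom\dbar_w\subset L^p_{0,q}(D')$, $q=1,2$. If $p<p_*$,
there is a $\dbar_w$-closed form in $L^p_{0,1}(D')$ which is not $\dbar$-exact on any punctured
neighbourhood of $0$.
\end{thm}

The closest earlier results are the following.
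\begin{itemize}
\item On $A_1$, Theorem~\ref{thm:duval} improves the targets $L^p$ and $C^0$ of \cite{LR1} to those
known in $\C^2$. It also shows that the condition $p>4/3$ is necessary.
\item On the cones of \cite{LR2}, $\K$ is compact on $L^p$ if $\omega\in L^{p'}$, and maps $L^\infty$
to $C^\alpha$ for all $\alpha<1$. Remark~\ref{rem:cones} gives the full gain of integrability there.
\item On du Val singularities, \cite{ALRSW} proves compactness on $L^p$ for $p>p_0$, where $p_0$ is
defined by the integrability of $\omega$. It also proves that $\K$ maps $L^\infty$ to $C^\alpha$ for
$\alpha<4/p_0-2$, and that \eqref{eq:kop} holds for $p>4p_0/(4-p_0)$, and for $p\ge2$ on $A_l$.
For $E_8$ these ranges are $\alpha<1/8$ and $p>32/9$; the optimal ones are $\alpha\le2/3$ and $p\ge32/11$.
\item For compactly supported data, H\"older estimates were obtained in \cite{AZ,RZ}.
Obstructions to solvability in $L^p$ on cones are described in \cite{Ru1}, and the
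$L^2$-theory at isolated canonical Gorenstein singularities in \cite{Ru3}.
\end{itemize}
We do not characterize boundedness in the borderline case $s=p$ of Theorem~\ref{thm:main}.
We also leave open whether kernels of a different kind give $L^p$-estimates at all canonical
singularities.

Section~\ref{sec:omega} contains the estimates for $\omega$. In Section~\ref{sec:operator} we
recall the kernels and prove Theorem~\ref{thm:main}, Corollary~\ref{cor:cdv} and
Theorem~\ref{thm:counter}. Theorems~\ref{thm:duval} and \ref{thm:homotopy} are proved in
Sections~\ref{sec:duval} and \ref{sec:homotopy}. Appendix~\ref{sec:app} collects two estimates
for positive kernels, which follow Hedberg \cite{He} and Adams \cite{Ad}.

\section{The structure form of a hypersurface}\label{sec:omega}

\subsection{Some notation}

The $L^p$-norms are taken with respect to the metric induced on $X_\reg$. A form is in
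$C^\alpha_{0,q}(\overline D)$ if it can be written as $\sum\varphi_Id\bar z_I$ with coefficients that are
H\"older continuous for the Euclidean distance. Its norm is the infimum over such
representations. We write $A\sim B$ if $A\lesssim B\lesssim A$.

For $\xi\in X$ we have $\vol(X\cap B(\xi,r))\sim r^{2n}$, see \cite[Chapter III]{De}. By the maximum
principle, an analytic set of positive dimension at $\xi$ meets every small sphere centred at
$\xi$. If $\pi_j$ is the projection omitting $\zeta_j$, then
\begin{equation}\label{eq:proj}
dV_X=\sum_j\pi_j^*dV_{\C^n},\qquad |\partial f/\partial\zeta_j|^2\,|\omega|^2\,dV_X\sim\pi_j^*dV_{\C^n}.
\end{equation}

\subsection{The growth condition}

Let $d$ be an upper bound for the multiplicity of $X$, and let $|D^kf|$ be the norm of the
tuple of derivatives of order $k$. Then $\sum_{k=1}^d|D^kf|\sim1$ on $X$, so Cauchy's estimates and
Taylor's formula give
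\begin{equation}\label{eq:sup}
\sup_{B(\zeta,r)}|f|\sim\sum_{k=1}^d|D^kf(\zeta)|\,r^k,\qquad\zeta\in X .
\end{equation}
The three assertions about tameness in the introduction follow from \eqref{eq:sup}. For $h^0$ one
uses Cauchy's estimates. At a double point one uses $|h|\lesssim|df(\zeta)|+|\eta|$, and on a cone of
degree $d$ one uses $|h|\lesssim(|\zeta|+|\eta|)^{d-1}$.

Put $V_k=|D^kf|\,|\omega|$, so that $V_1\sim1$ and $\sum_{k=1}^dV_k\sim|\omega|$. If
$\zeta\in X\cap B(\xi,r)$, then the suprema of $|f|$ over $B(\zeta,r)$ and $B(\xi,r)$ are comparable by
\eqref{eq:sup}. Hence $(G_{p,\theta})$ is equivalent to
\begin{equation}\label{eq:Vk}
\|V_k\|_{L^{p'}(X\cap B(\xi,r))}\lesssim r^{\theta-k},\qquad k=1,\dots,d .
\end{equation}
In particular it implies $\omega\in L^{p'}_{\rm loc}$.

\begin{lma}\label{lem:open}
If $\omega\in L^u_{\rm loc}$, $u<\infty$, then $\omega\in L^{u+\epsilon}(D')$ for some $\epsilon>0$.
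\end{lma}

\begin{proof}
As in \cite[Section 3.2]{ALRSW}, we pass to a resolution $\pi$ of $X$. Choose it so that the
Jacobian ideal becomes principal, and its divisor together with that of $\pi^*\omega$ has normal
crossings. Since $|\omega|^udV_X\sim|df|^{2-u}|\omega\wedge\bar\omega|$, the pull-back of this measure has
locally a monomial density, with exponents depending affinely on $u$. Integrability over a
compact set is thus given by finitely many strict inequalities.
\end{proof}

\subsection{Estimates on du Val singularities}

Let $X$ be as in the table. Put
\[
m=a+b,\qquad \sigma(u)=\frac4u-\frac m2-\tau(u),\qquad u_0=\frac{4(1+\beta)}{a+b\beta}.
\]
Then $m=2$ for $A_l$ and $m=3$ otherwise. Moreover $u_0=p_0'\in(2,4]$, and $\sigma(u)>0$ precisely
when $u<u_0$. For $B=B(\xi,r)$, $\xi\in X$, let $H(B)$ be the supremum of $|h^0(\zeta,z)|$ over
$\zeta,z\in X\cap B$.

\begin{lma}\label{lem:duval}
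(i) If $1\le u<u_0$ and $u\ne4/b$, then
\[
\|\omega\|_{L^u(X\cap B)}\lesssim r^{\sigma(u)},\qquad H(B)\,\|\omega\|_{L^u(X\cap B)}\lesssim r^{4/u-\tau(u)} .
\]
(ii) If $\xi=0$ and $1\le u<u_0$, then $\|\omega\|_{L^u(X\cap B)}\gtrsim r^{\sigma(u)}$. For $u=4/b$ and $\beta>1$
this holds with an extra factor $|\log r|^{1/u}$. Finally, $\omega\notin L^{u_0}(X\cap B)$.
\end{lma}

\begin{proof}
(i) Let $P=\Delta\times\Delta'$ be the bidisc of radius $r$ centred at the projection of $\xi$ to the
$(x,y)$-plane, and let $\Gamma=\sup_P|g|$. We first show that
\begin{equation}\label{eq:plane}
\int_P(\Gamma/|g|)^{u/2}\,dV\lesssim r^{4-u\tau(u)} .
\end{equation}
Fix $x\in\Delta\setminus\{0\}$. The roots $y_i=c_ix^\beta$ have mutual distances $\sim\rho:=|x|^\beta$. Since
$\beta\ge1$, they move by $O(r)$ as $x$ varies in $\Delta$. Therefore
\[
\frac{\Gamma}{|g(x,y)|}\lesssim\Big(1+\frac r{|x|}\Big)^a\prod_{i=1}^b\Big(1+\frac r{|y-y_i|}\Big),\qquad y\in\Delta' .
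\]
Where $y_i$ is the root nearest to $y$, at distance $\varrho$, the other roots are at distance
$\gtrsim\varrho+\rho$. The resulting bound decreases with $\varrho$. So the integral over $\Delta'$ of the
product, raised to the power $u/2$, is at most a constant times
\[
\int_0^r\Big(1+\frac r\varrho\Big)^{u/2}\Big(1+\frac r{\varrho+\rho}\Big)^{(b-1)u/2}\varrho\,d\varrho
\lesssim r^2\Big(1+\frac r\rho\Big)^{\lambda},\qquad \lambda=\max\Big(0,\frac{bu}2-2\Big).
\]
Here we used $u<4$ and $bu\ne4$. What remains is a decreasing function of $|x|$, so the left side of
\eqref{eq:plane} is
\[
\lesssim r^2\int_{|x|<r}\Big(\frac r{|x|}\Big)^{au/2}\Big(\frac r{|x|^\beta}\Big)^{\lambda}dV(x)\sim r^{4-(\beta-1)\lambda}.
\]
The integral converges since $u<u_0$, and $(\beta-1)\lambda=u\tau(u)$. This proves \eqref{eq:plane}.

On $X$ we have $|\omega|\lesssim1/|t|=|g|^{-1/2}$. If $u\ge2$, the second formula in \eqref{eq:proj} gives
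$\int_{X\cap B}|\omega|^u\lesssim\int_P|g|^{-u/2}$. If $u<2$ we use the first formula. The two projections
that keep $t$ have generically a bounded number of sheets, so they contribute $O(r^{4-u})$.
In both cases
\begin{equation}\label{eq:two}
\|\omega\|_{L^u(X\cap B)}\lesssim\Gamma^{-1/2}r^{4/u-\tau(u)}+r^{4/u-1}.
\end{equation}
Since $\partial_x^a\partial_y^bg$ is a non-zero constant, $\Gamma\gtrsim r^m$, and the first estimate follows.

For the second, let $C$ be large. If $|df(\xi)|\ge Cr$, then $|df|\sim|df(\xi)|\gtrsim H(B)$ on $B$, and the
product is $\lesssim r^{4/u}$. If $|df(\xi)|\le Cr$, then Taylor's formula gives $\Gamma\lesssim r^2$. The
$t$-component of $h^0$ is the sum of the $t$-coordinates of $\zeta$ and $z$, hence $O(\Gamma^{1/2})$. The other
components are at most $\sup_P|dg|\lesssim\Gamma/r$, because $g$ is a polynomial. Thus
$H(B)\lesssim\Gamma^{1/2}\lesssim r$, and \eqref{eq:two} applies.

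(ii) For a large constant $C$, let
\begin{equation}\label{eq:Z}
Z=\{(x,y): |x|\le1,\ C|x|^\beta\le|y|\le2C|x|\}.
\end{equation}
Over $Z$ we have $|g|\sim|x|^a|y|^b$ and $|dg|\lesssim|g|/|y|\lesssim|t|$. Hence $|\omega|\sim|g|^{-1/2}$ and
$dV_X\sim dV(x,y)$ there. All three assertions follow by integrating $|x|^{-au/2}|y|^{-bu/2}$ over
$Z\cap\{|x|<cr\}$, with $c$ small, first in $y$ and then in $x$.
\end{proof}

\section{Properties of the Andersson--Samuelsson operator on a hypersurface}\label{sec:operator}

\subsection{The Koppelman integral kernel}\label{sec:kernel}

Let $\chi$ be a cut-off function in $\Omega'$ which equals $1$ near $\overline\Omega$. We use the operators of
\cite[Section 8]{AS} with the usual weight for the ball, as in \cite{LR1} and
\cite[Section 3.1]{ALRSW}. They are given by $\K\varphi(z)=\int_XK(\zeta,z)\wedge\varphi(\zeta)$, where
\begin{equation}\label{eq:K}
K=c_n\,\omega(\zeta)\wedge\Big(\chi(\zeta)\frac{N(h)}{|\eta|^{2n}}+R\Big),\qquad
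N(h)=\det(h,\bar\eta,d\bar\eta,\dots,d\bar\eta).
\end{equation}
Here $c_n\neq0$, and the column $d\bar\eta$ occurs $n-1$ times. The form $R$ is smooth on
$\overline{\Omega'}\times\overline\Omega$ and vanishes unless $\zeta$ is in the support of $\dbar\chi$. The part of $N(h)$ that acts on
$(0,q)$-forms has degree $n-q$ in $d\bar\zeta$ and $q-1$ in $d\bar z$; we denote it by $N_q(h)$.
Its norm is taken on $X_\reg\times X_\reg$. We write $K=\sum_I K_I\wedge d\bar z_I$.

When we say that $\K$ is bounded, we need the estimate only for bounded forms with compact support
in $X_\reg$. In all our positive results the integrals converge absolutely for almost every $z$,
for every $\varphi\in L^p$.

We need two pointwise lower bounds. Let $e_j$ be the standard basis vectors, and let
$\langle\cdot,\cdot\rangle$ be the Hermitian product.

\begin{lma}\label{lem:point}
Let $\zeta,z\in X_\reg$ and $\nu=df(\zeta)/|df(\zeta)|$.

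(i) For every Hefer form, $|N_1(h)|\gtrsim|\langle h,\nu\rangle|\,|\eta|$.

(ii) For $1\le q\le n$, $\sum_{i,j}|N_q(\eta_ie_j-\eta_je_i)|\sim|\eta|^2$. For $q=1$ this holds for all $z$.
\end{lma}

\begin{proof}
(i) The conjugates of the vectors in $T_\zeta X$ form the orthogonal complement of $\nu$. Expanding the
determinant in a unitary basis that contains $\nu$, we see that $|N_1(h)|$ is a constant times
$|\langle h,\nu\rangle\bar\eta-\langle\bar\eta,\nu\rangle h|$. The two terms are orthogonal, since
$\langle h,\bar\eta\rangle=f(\zeta)-f(z)=0$.

(ii) The upper bound is clear. For the lower bound, note that
$\sum_i\bar\eta_iN(\eta_ie_j-\eta_je_i)=|\eta|^2N(e_j)$. Both tangent spaces have dimension $n$. So we can
successively choose $v_1,\dots,v_{n-q}\in T_\zeta X$ and $v_{n-q+1},\dots,v_{n-1}\in T_zX$, orthonormal and orthogonal
to $\eta$. Evaluating on the conjugates of these vectors gives
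\[
\sum_j|N_q(e_j)|^2\gtrsim\sum_j|\det(e_j,\bar\eta,\bar v_1,\dots,\bar v_{n-1})|^2=|\eta|^2.\qedhere
\]
\end{proof}

\subsection{A testing condition}

Fix $q$ and $1\le p,s\le\infty$. Let $B=B(\xi,r)$, $\xi\in D$, be so small that $\chi=1$ on $B$. For a
measurable set $E\subset X\cap B$ put
\[
T_h(E,B)=r^{-2n}\,\Big\|\,\|\omega\wedge N_q(h)\|_{L^{p'}_\zeta(E)}\Big\|_{L^s_z(D\cap B)} .
\]
The next result shows that cancellation in the kernel is of no help on a single scale. The device
of multiplying away the denominator is related to Janson's lower bound for commutators \cite{Ja}.

\begin{prop}\label{prop:test}
Let $\K$ be a Koppelman operator with an arbitrary Hefer form $h$.

(i) If $\K\colon L^p_{0,q}(D')\to L^s_{0,q-1}(D)$ is bounded, then for every positive integer $M$,
\[
T_h(E,B)\lesssim1+r^M\|\omega\|_{L^{p'}(E)},
\]
uniformly in $E$ and $B$. If the operator with Hefer form $h+\gamma$ is also bounded, and $\gamma$ is a
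polynomial in $z$, then $T_\gamma(E,B)\lesssim1$.

(ii) Conversely, let $1<p<s$ and $\omega\in L^{p'}(D')$. If $T_h(X\cap B,B)\lesssim1$ for all such $B$, then
$\K\colon L^p_{0,q}(D')\to L^{\tilde s}_{0,q-1}(D)$ is compact for $p\le\tilde s<s$.
\end{prop}

\begin{proof}
(i) By monotone convergence we may assume that $E$ is relatively compact in $X_\reg$. The
polynomial $|\eta|^{2n}$ is a finite sum of products $P(\zeta-\xi)Q(z-\xi)$ of monomials of total degree $2n$.
Hence the operator from $L^p(E)$ to $L^s(D\cap B)$ with kernel $|\eta|^{2n}K$, which acts on $(0,q)$-forms as
$c_n\,\omega\wedge N_q(h)$, has norm $\lesssim r^{2n}$.

Replace $h$ by its Taylor polynomial in $z$ at $\xi$ of degree $M+2n$. This changes both the operator norm
and the mixed norm of the kernel by $O(r^{M+2n}\|\omega\|_{L^{p'}(E)})$. The new kernel has the form
$\sum_{i=1}^k A_i(\zeta)\wedge B_i(z)$, where $k$ is bounded in terms of $M$ and $n$. We may choose the $B_i$ to be an
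Auerbach basis of their span in $L^s(D\cap B)$, so that they and their dual functionals have norm $1$.
Composing the operator with these functionals shows that each $\|A_i\|_{L^{p'}(E)}$ is at most a constant
times the operator norm. The same is then true of the mixed norm, which proves the first assertion.
For the second, apply the argument to the difference of the two operators; no Taylor expansion is needed.

(ii) Let $\K_r$ have the kernel $|K|$ restricted to $r<|\eta|\le2r$. Cover $D$ by balls $B(\xi_i,r)$, $\xi_i\in D$,
such that the balls $B_i=B(\xi_i,3r)$ have bounded overlap. By H\"older's inequality in $\zeta$ and in $z$,
\[
\|\K_r\varphi\|_{L^{\tilde s}(D\cap B(\xi_i,r))}\lesssim r^{2n/\tilde s-2n/s}\,\|\varphi\|_{L^p(X\cap B_i)} .
\]
Since $\tilde s\ge p$, summing over $i$ gives $\|\K_r\|\lesssim r^{2n/\tilde s-2n/s}$. Summing over dyadic $r$, we see that
$\K$ is a norm limit of operators whose kernels are $\omega(\zeta)$ times a continuous form on
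$\overline{\Omega'}\times\overline\Omega$. These are compact, because such a form is a uniform limit of finite sums of products.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Sufficiency.} Assume \eqref{eq:Vk} and let $h$ be tame. By \eqref{eq:K}, \eqref{eq:sup} and Cauchy's
estimates in $z$, we have for $\zeta\in D'$ and $z\in\overline\Omega$
\begin{equation}\label{eq:upper}
|K_I|+|\eta|\,|\nabla_zK_I|\lesssim\sum_{k=1}^dV_k(\zeta)\,|\eta|^{k-2n}.
\end{equation}

In case (i) we treat each term separately. If $k<\theta=2n/s'$, Lemma~\ref{lem:adams} applies.
Suppose $k\ge2n/s'$. By Lemma~\ref{lem:open} and H\"older's inequality, $V_k|\varphi|\in L^u$ for some $1<u<p$.
Define $c$ by $1/c=1+1/s-1/u$. Then $1<c<s$, so $(2n-k)c<2n$. Thus $|\eta|^{k-2n}$ is uniformly in $L^c$ in
each variable, and Young's inequality for integral operators gives the bound in $L^s$. Compactness follows
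from the two parts of Proposition~\ref{prop:test}.

In case (ii), let $z,z'\in\overline D$ and $\delta=|z-z'|$. By \eqref{eq:Vk} and \eqref{eq:upper}, the
$L^{p'}$-norm of $K_I(\cdot,z)$ on $\{|\eta|\sim r\}$ is $O(r^\alpha)$. If $|\eta|\sim r\ge2\delta$, the mean value theorem
shows that the norm of $K_I(\cdot,z)-K_I(\cdot,z')$ there is $O(\delta r^{\alpha-1})$. Summing over dyadic $r$ gives
$\|K_I(\cdot,z)\|_{L^{p'}}\lesssim1$ and
\[
\|K_I(\cdot,z)-K_I(\cdot,z')\|_{L^{p'}}\lesssim\sum_{r\lesssim\delta}r^\alpha+\sum_{r\gtrsim\delta}\delta r^{\alpha-1}\lesssim\delta^\alpha .
\]

\smallskip
\emph{Necessity.} We verify \eqref{eq:Vk} for $\xi$ in a compact set, which we may assume to lie in $D$.
In case (ii) we only use $q=1$.

For $k=1$ we must show that
\begin{equation}\label{eq:scaling}
\theta-1\le2n/p' .
\end{equation}
In coordinates at a regular point, take a $\dbar$-closed test $(0,q)$-form $\varphi$ and a test form $\vartheta$ with
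$\int\varphi\wedge\vartheta\ne0$. Let $\varphi_r,\vartheta_r$ be obtained by dilating the coefficients to scale $r$. By
\eqref{eq:kop}, $v=\K\varphi_r$ solves $\dbar v=\varphi_r$, so
\[
r^{2n}\sim\Big|\int v\wedge\dbar\vartheta_r\Big|\lesssim r^{2n/p}\,r^{\theta-1}.
\]
In case (ii) we first subtracted from $v$ its value at the centre. This gives \eqref{eq:scaling}.

Now fix $k\ge2$. For multi-indices with $|I|=k$ and $|J|=k-2$, and for all $i,j$, put
\[
\gamma=\partial^If(\zeta)\,\eta^J(\eta_ie_j-\eta_je_i).
\]
Then $h^0+\gamma$ is a Hefer form, and it is tame by \eqref{eq:sup}. Summing over these finitely many $\gamma$,
Lemma~\ref{lem:point}(ii) gives
\begin{equation}\label{eq:lower}
\sum_\gamma|\omega\wedge N_q(\gamma)|\sim V_k(\zeta)\,|\eta|^k .
\end{equation}
Let $E=X\cap B(\xi,r)$.

In case (i), choose $z_0\in X$ with $|z_0-\xi|=3r$. The set $X\cap B(z_0,r)$ has volume $\sim r^{2n}$ and distance at
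least $r$ from $E$. By \eqref{eq:lower} and Proposition~\ref{prop:test}(i),
\[
r^{k-2n+2n/s}\,\|V_k\|_{L^{p'}(E)}\lesssim\sum_\gamma T_\gamma(E,B(\xi,4r))\lesssim1,
\]
which is \eqref{eq:Vk}.

In case (ii), put $L_\gamma=|\eta|^{-2n}\omega\wedge N_1(\gamma)$. On $D\times D$ this is, up to a constant, the
difference of two tame kernels. So if $z_1,z_2\in X$ lie at distance between $2r$ and $Cr$ from $\xi$, duality gives
\[
\|L_\gamma(\cdot,z_1)-L_\gamma(\cdot,z_2)\|_{L^{p'}(E)}\lesssim r^\alpha .
\]
It is therefore enough to find $z_1,z_2$ with
\begin{equation}\label{eq:osc}
\sum_\gamma|L_\gamma(\zeta,z_1)-L_\gamma(\zeta,z_2)|\gtrsim V_k(\zeta)\,r^{k-2n},\qquad\zeta\in E .
\end{equation}
If $k=2$, take $|z_1-\xi|=2r$ and $|z_2-\xi|=Cr$ with $C$ large. Then \eqref{eq:osc} follows from \eqref{eq:lower},
since $2-2n<0$. If $k\ge3$, take $z_1-\xi$ and $z_2-\xi$ orthogonal and of length $10r$. This is possible because
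every hyperplane through $\xi$ meets $X$ in positive dimension. For each $\zeta\in E$ there is a linear form $\ell$
of norm $1$ with $\ell(\zeta-z_2)=0$ and $|\ell(\zeta-z_1)|\ge r$. Now $\ell(\eta)^{k-2}$ is a linear combination of the $\eta^J$
with bounded coefficients. The corresponding combinations of the $L_\gamma$ vanish at $z_2$. At $z_1$ their norms
add up to at least a constant times $V_k(\zeta)r^{k-2n}$, by Lemma~\ref{lem:point}(ii). This proves \eqref{eq:osc}
and the theorem. \qed

\begin{rem}\label{rem:cones}
Lemma~\ref{lem:adams} holds in any codimension. On the cone over a smooth complete intersection of
multidegree $(d_1,d_2,\dots)$, put $\kappa=\sum(d_i-1)$. Then $|\omega|\sim|\zeta|^{-\kappa}$, and with homogeneous Hefer
forms the kernel studied in \cite{LR2} is $\lesssim\sum_{k=1}^{\kappa+1}|\zeta|^{1-k}|\eta|^{k-2n}$. If $\kappa p'<2n$, the
$L^{p'}$-norm of $|\zeta|^{1-k}$ on a ball is $O(r^{2n/p'+1-k})$. So $\K$ maps $L^p$ to $L^{2np/(2n-p)}$ whenever
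$\kappa p'<2n$ and $p<2n$.
\end{rem}

\subsection{Proof of Corollary \ref{cor:cdv}}

Here $d=2$, so all Hefer forms are tame. Bounds for $\|\omega\|_{L^u(X\cap B)}$ are unaffected by changes of
coordinates and by multiplying $f$ with a unit. We may thus assume that $f=t^2+g(x,y,v)$, with $g_0=g(\cdot,\cdot,0)$
as in the table. By \eqref{eq:plane}, $|g_0|^{-u/2}$ is locally integrable for $2<u<u_0$. Fix such a $u$.

We use the following theorem of Demailly and Koll\'ar \cite[Theorem 0.2(3)]{DK}. If $|g_0|^{-c'}$ is integrable
near a point, $0<c<c'$, and $g\to g_0$ in the space of holomorphic functions, then $|g|^{-c}\to|g_0|^{-c}$ in $L^1$
on some neighbourhood of the point. Thus the integrals of $|g(\cdot,\cdot,v)|^{-u/2}$ over a fixed bidisc are
bounded for small $v$. By \eqref{eq:proj} and Fubini's theorem, $\int_{X\cap B}|\omega|^u\lesssim r^{2n-4}$. For $p\ge2$,
H\"older's inequality then gives
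\[
\|\omega\|_{L^{p'}(X\cap B)}\lesssim r^{2n/p'-4/u}.
\]
So \eqref{eq:Vk} holds with $\theta=2n/p'+2-4/u>2n/p'$. Since $\overline{D'}$ is compact, the argument for
Theorem~\ref{thm:main}(i) applies with some $s>p$ whenever $2\le p<\infty$.

Next, $g$ has multiplicity at most $3$. After a linear change of the variables $(x,y,v)$, the functions $g$ and $f$
vanish to order at most $3$ along each of the corresponding axes. We estimate $\int_{X\cap B}|t|^{-1}dV_X$ by the first
formula in \eqref{eq:proj}. By the Weierstrass preparation theorem, the projections that keep $t$ have at most three
sheets, so they contribute $O(r^{2n-1})$. By the same theorem, $g$ is a unit times a monic polynomial of degree at most $3$ in
one variable. Hence the projection omitting $t$ contributes $O(r^{2n-2}r^{2-3/2})$. This gives
$\|\omega\|_{L^1(X\cap B)}\lesssim r^{2n-3/2}$, which is \eqref{eq:Vk} for $p=\infty$ and $\theta=2n+1/2$.
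Theorem~\ref{thm:main}(ii) and the Arzel\`a--Ascoli theorem finish the proof. \qed

\subsection{Proof of Theorem \ref{thm:counter}}

The mechanism is that $\omega$ is very large on a thin part of $X$, while the Hefer form cannot be
correspondingly small on the rest of $X$.

\begin{prop}\label{prop:thin}
Let $f=t^2+g(x,y)$, $x\in\C^{n-1}$, where the polynomial $g$ is monic of degree $b\ge3$ in $y$ and weighted
homogeneous with weights $1$ for the $x_j$ and $\beta>1$ for $y$. Let $1\le p,s\le\infty$. If some Koppelman operator
with $0\in D$ is bounded from $L^p_{0,1}(D')$ to $L^s(D)$, then
\begin{equation}\label{eq:thin}
1-\frac{2n}p+\frac{2n}s\ge(\beta-1)\Big(\frac b2-\frac2{p'}\Big).
\end{equation}
\end{prop}

\begin{proof}
Write $\zeta=(x,y,t)$, $z=(x',y',t')$ and $z^*=(x',y',-t')$. Let $\rho=Cr^\beta$ with $C$ large and fixed, and put
\[
E=\{\zeta\in X:|x|<r,\ \rho<|y|<2\rho\},\qquad F=\{z\in X:|x'|<r,\ r<|y'|<2r\}.
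\]
For small $r$ both sets lie in $B=B(0,4r)$, and $|\eta|\sim r$ on $E\times F$. On $F$ we have $|t'|\sim r^{b/2}$, and
$\vol F\sim r^{2n}$. On $E$ we have $|t|\sim\rho^{b/2}$ and $|dg|\lesssim\rho^{b-1}$. Since $b\ge3$, all components of
$\nu=df/|df|$ except the $t$-component tend to zero on $E$ as $r\to0$. It follows that
\[
\|\omega\|_{L^{p'}(E)}\sim\rho^{-b/2}(r^{2n-2}\rho^2)^{1/p'} .
\]

When $(x,y)=(x',y')$, the Hefer identity forces the $t$-component of $h$ to be $h_t=t+t'$. So
$\partial h_t/\partial t'=1$ at the origin. Consequently $h(\zeta,z)-h(\zeta,z^*)$ has $t$-component $2t'(1+O(r))$, and its
other components are $O(|t'|)$. For small $r$ we obtain
\[
|\langle h(\zeta,z),\nu\rangle|+|\langle h(\zeta,z^*),\nu\rangle|\gtrsim r^{b/2}\qquad\text{on }E\times F .
\]
The map $z\mapsto z^*$ is an isometry of $F$. Hence Lemma~\ref{lem:point}(i) gives
\[
T_h(E,B)\gtrsim r^{-2n+1+b/2+2n/s}\,\|\omega\|_{L^{p'}(E)} .
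\]
By Proposition~\ref{prop:test}(i), with $M$ large, the left side stays bounded as $r\to0$. So the exponent of $r$ on the
right is non-negative, and this is \eqref{eq:thin}.
\end{proof}

On $\{t^2+y^b+\sum x_j^e=0\}$ the singularity is isolated, hence normal. The form $\omega$ is homogeneous for the natural
$\C^*$-action, of weight $1/2+1/b+(n-1)/e-1$. Summing over the dilates of a shell shows that $\omega\in L^2_{\rm loc}$ when
this weight is positive, and the singularity is then canonical. This is the case for $(b,e)=(3,10)$, $n\ge3$, and for
$(b,e)=(6,13)$, $n\ge6$.

Now take $s=p$ and $\beta=e/b$ in \eqref{eq:thin}. The left side is $1$. In case (i), with $p=2$, the right side is
$\frac73\cdot\frac12>1$. In case (ii) it is $\frac76(3-2/p')\ge\frac76$ for every $p$. This proves
Theorem~\ref{thm:counter}. \qed

\section{The operator on du Val singularities}\label{sec:duval}

In this section and the next, $\chi_r$ is a cut-off function which is $1$ on $B(0,r)$, is supported in $B(0,2r)$, and
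satisfies $|\dbar\chi_r|\lesssim1/r$.

\subsection{Proof of Theorem \ref{thm:duval}(i)}

Let $p_0<p<4$ and $p'\ne4/b$, and define $s$ by equality in \eqref{eq:range}. We have $\tau(p')<1$. Indeed,
$\tau(u)<4/u-m/2\le1$ for $2\le u<u_0$, and $\tau(u)\le1/3$ for $u\le2$. Thus $p<s<\infty$. By \eqref{eq:K}, H\"older's
inequality and Lemma~\ref{lem:duval}(i),
\[
|\K_0\varphi(z)|\lesssim\|\varphi\|_{L^p}+\sum_{j\ge0}r_j^{-4/s}\,\|\varphi\|_{L^p(D'\cap B(z,r_j))},\qquad r_j=2^{-j}r_0 .
\]
So $\K_0$ is of weak type $(p,s)$ by Lemma~\ref{lem:weak}. If $b=2$ and $\beta>1$, the points $(1/p,1/s)$ form two open
segments with the common endpoint $(1/2,1/4)$. Otherwise they form one open segment, with at most one point removed.
The Marcinkiewicz interpolation theorem gives strong type along these segments. All other pairs in the stated range follow
from the inclusions between $L^p$-spaces.

For the converse, let $\K$ be any Koppelman operator which is bounded from $L^p$ to $L^s$ in both degrees. Let $\varphi$ be a
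test $(0,2)$-form in $D\setminus\{0\}$. Then $v=\K\varphi$ solves $\dbar v=\varphi$ and is bounded near $0$. Apply Stokes'
theorem to $(\chi_r-\chi_\epsilon)\,\omega\wedge v$. The term with $\dbar\chi_\epsilon$ is $O(\epsilon^{3-m/2})$ by
Lemma~\ref{lem:duval}(i). Hence $\int\chi_r\,\omega\wedge\varphi=\pm\int\dbar\chi_r\wedge\omega\wedge v$, and by duality
\begin{equation}\label{eq:dual}
\|\omega\|_{L^{p'}(X\cap B(0,r))}\lesssim r^{-1}\,\|\omega\|_{L^{s'}(X\cap B(0,2r)\setminus B(0,r))}.
\end{equation}
The right side is finite, so $p>p_0$ by Lemma~\ref{lem:duval}(ii).

For $E_6,E_7,E_8$, the second inequality in \eqref{eq:range} is \eqref{eq:thin} when $p\le4$, and it is trivial when $p>4$.
For $A_l$ and $D_l$ we have $b=2$. Since $4/p-1+\tau(p')=3-m/2-\sigma(p')<2$, we may assume that $s>2$. Then $\tau(s')=0$,
and the right side of \eqref{eq:dual} is $\lesssim r^{3-m/2-4/s}$. The left side is $\gtrsim r^{\sigma(p')}$, which gives
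\eqref{eq:range}. If $\beta>1$, the logarithm in Lemma~\ref{lem:duval}(ii) excludes $(p,s)=(2,4)$. \qed

\subsection{Proof of Theorem \ref{thm:duval}(ii)}

Now $p'<4/3$, so $\tau(p')=0$. The term $R$ in \eqref{eq:K} produces Lipschitz coefficients, and we omit it. Let
$z,z'\in\overline D$ and $\delta=|z-z'|$. By Lemma~\ref{lem:duval}(i), the $L^{p'}$-norm of $K_I(\cdot,z)$ on $\{|\eta|\sim r\}$ is
$O(r^{1-4/p})$. So $\K_0\varphi$ is bounded, and the region $|\eta|<2\delta$ contributes $O(\delta^{1-4/p})$ to the difference
of its coefficients at $z$ and $z'$.

Let $2\delta\le r\le|\eta|\le2r$ and $H=H(B(z,3r))$. Then $|h^0(\zeta,z)-h^0(\zeta,z')|\lesssim\min(\delta,H)$, and so
\[
|K_I(\zeta,z)-K_I(\zeta,z')|\lesssim|\omega|\big(\delta Hr^{-4}+\min(\delta,H)\,r^{-3}\big).
\]
By the two estimates in Lemma~\ref{lem:duval}(i), the $L^{p'}$-norm of this on the shell is
\[
\lesssim\delta r^{-4/p}+\min\big(\delta r^{1-4/p-m/2},\,r^{1-4/p}\big).
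\]
We sum over dyadic $r\ge2\delta$. The first term gives $\delta^{1-4/p}$, or $\delta\log(1/\delta)$ if $p=\infty$. If $m=2$, the second
term is at most the first. If $m=3$, we split the sum at $r=\delta^{2/3}$ and obtain $\delta^{\frac23(1-4/p)}$.

It remains to prove optimality. The proof of \eqref{eq:scaling} applies to any solution operator and gives
$\alpha\le1-4/p$. Now let $m=3$. Put $w=(x,y)$ and
\[
v=t\,|w|^{-\kappa},\qquad 0<\kappa<\frac12+\frac4p .
\]
Near $0$ we have $|t|\lesssim|w|^{3/2}$ and $|w|\sim|\zeta|$ on $X$. Thus $\varphi=\dbar v$ is $O(|\zeta|^{1/2-\kappa})$ and lies in $L^p$.
Over a generic line through the origin in the $w$-plane, $|t|\sim|w|^{3/2}$. The points $(w,t)$ and $(w,-t)$ are then at
distance $2|t|$, while
\[
|v(w,t)-v(w,-t)|\sim|t|^{1-2\kappa/3}.
\]
Since $X$ is normal, any other solution of $\dbar v=\varphi$ differs from $v$ by a holomorphic function, which is Lipschitz near
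$0$. So no solution has a H\"older exponent larger than $1-2\kappa/3$. This number tends to $\frac23(1-4/p)$ as
$\kappa\to1/2+4/p$. \qed

\section{The $L^p$-homotopy formula on du Val singularities}\label{sec:homotopy}

We now prove Theorem~\ref{thm:homotopy}. We use two results from \cite{ALRSW}. Let $p>p_0$ and
$\varphi\in\Dom\dbar_w\subset L^p_{0,q}(D')$. By \cite[Theorem 1.5]{ALRSW}, formula \eqref{eq:kop} holds if $q=2$, and it holds
for $q=1$ provided that
\begin{equation}\label{eq:star}
\int_X\omega\wedge\dbar\chi_r\wedge\varphi\to0\qquad\text{as }r\to0 .
\end{equation}
By \cite[Section 5]{ALRSW}, this condition is automatic on $A_l$ when $p\ge2$.

For the other types, put $u=p_*'$. Then $u=8/5$ for $D_l$, and $u=4(1+\beta)/(2+3\beta)$ for $E_6,E_7,E_8$. In each case
$\sigma(u)=1$ and $u\ne4/b$. By Lemma~\ref{lem:duval}(i), the forms $\omega\wedge\dbar\chi_r$ are bounded in $L^u$. If $p\ge p_*$, the
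integral in \eqref{eq:star} is therefore $\lesssim\|\varphi\|_{L^{p_*}(X\cap B(0,2r))}$, which tends to $0$. This proves the first assertion.

For the second, let $\lambda=1$ for $A_l$ and $D_l$, and $\lambda=\beta$ for $E_6,E_7,E_8$. Let $\psi$ be smooth, with $\psi=0$ on $[0,C]$
and $\psi=1$ on $[2C,\infty)$, where $C$ is as in \eqref{eq:Z}. Put
\[
\varphi=\frac t{xy}\,\dbar\,\psi\big(|y|/|x|^\lambda\big).
\]
This form is smooth and $\dbar$-closed on $X\setminus\{0\}$. Near $0$ its support lies over $Z$, where $dV_X\sim dV(x,y)$. On the support,
$|y|\sim|x|^\lambda$ and $|\varphi|\lesssim|x|^{(a+b\lambda)/2-1-2\lambda}$. Hence $\varphi\in L^p$ as soon as
\[
p<\frac{2+2\lambda}{1+2\lambda-(a+b\lambda)/2}=p_* .
\]

Let $\tilde\chi$ be a cut-off function with arbitrarily small support, equal to $1$ near $0$, which on the support of $\varphi$ agrees with
a function $\chi_0(|x|)$. Since $\omega=\pm\,dx\wedge dy/(2t)$ and $X$ has two sheets over the $(x,y)$-plane, integration first in $y$ and then in $x$ gives
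\[
\int_X\omega\wedge\varphi\wedge\dbar\tilde\chi
=\pm\int_{\C^2}\frac{dx\wedge dy}{xy}\wedge\dbar\,\psi\big(|y|/|x|^\lambda\big)\wedge\dbar\chi_0(|x|)=\pm(2\pi i)^2 .
\]
But $\omega\wedge\dbar\tilde\chi$ is a $\dbar$-closed test form on $X\setminus\{0\}$. The integral would thus vanish if $\varphi$ were exact on a
punctured neighbourhood of $0$ containing the support of this test form. \qed

\appendix

\section{Estimates for integral kernels on analytic varieties}\label{sec:app}

Let $Y$ be a compact subset of an analytic variety of pure dimension $n$, so that $\vol(Y\cap B(z,r))\lesssim r^{2n}$. Put
$r_j=2^{-j}r_0$ for $j\ge0$, where $r_0>0$ is fixed. The first lemma is Hedberg's argument \cite{He}.

\begin{lma}\label{lem:weak}
Let $1\le p<s<\infty$, and let $\mu$ be a finite positive measure on $Y$. Then
\[
W(z)=\sum_jr_j^{-2n/s}\mu(B(z,r_j))^{1/p}
\]
satisfies $\vol\{z\in Y:W(z)>\lambda\}\lesssim\lambda^{-s}\mu(Y)^{s/p}$ for all $\lambda>0$.
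\end{lma}

\begin{proof}
Let $M(z)=\sup_rr^{-2n}\mu(B(z,r))$. Then
\[
W\le\sum_j\min\big(r_j^{2n/p-2n/s}M^{1/p},\ r_j^{-2n/s}\mu(Y)^{1/p}\big)\lesssim M^{1/s}\mu(Y)^{1/p-1/s}.
\]
By the Vitali covering lemma, $\vol\{z\in Y: M(z)>\lambda\}\lesssim\mu(Y)/\lambda$. The claim follows.
\end{proof}

The second lemma is the dual form of Adams' trace theorem \cite{Ad}, transferred to $Y$.

\begin{lma}\label{lem:adams}
Let $1<p<s<\infty$ and $0<k<2n/s'$. Suppose that $V\ge0$ satisfies
$\|V\|_{L^{p'}(Y\cap B(z,r))}\lesssim r^{2n/s'-k}$ for $z\in Y$ and $r>0$. Then the kernel $V(\zeta)|\zeta-z|^{k-2n}$ defines a bounded
operator from $L^p(Y)$ to $L^s(Y)$.
\end{lma}

\begin{proof}
Take $r_0$ larger than the diameter of $Y$. Let $d\varsigma=V^{p'}dV_Y$, so that $\varsigma(B(z,r))\lesssim r^\kappa$ with
$\kappa=p'(2n/s'-k)>0$. We may assume that $\varphi=0$ where $V=0$. Writing $\varphi=\psi V^{p'-1}$, we have to show that
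\[
J\psi(z)=\int|\zeta-z|^{k-2n}\psi(\zeta)\,d\varsigma(\zeta)
\]
is bounded from $L^p(\varsigma)$ to $L^s(Y)$. For $\tilde p$ close to $p$, define $\tilde s$ by $2n/\tilde s'=k+\kappa/\tilde p'$. Then
$1<\tilde p<\tilde s<\infty$. With $d\mu=|\psi|^{\tilde p}d\varsigma$, H\"older's inequality gives
\[
|J\psi(z)|\lesssim\sum_jr_j^{k-2n}\int_{B(z,r_j)}|\psi|\,d\varsigma\lesssim\sum_jr_j^{-2n/\tilde s}\mu(B(z,r_j))^{1/\tilde p}.
\]
So $J$ is of weak type $(\tilde p,\tilde s)$ by Lemma~\ref{lem:weak}. Since $\kappa>0$, $1/\tilde s$ is a non-constant affine function of $1/\tilde p$.
The Marcinkiewicz interpolation theorem now gives strong type $(p,s)$.
\end{proof}

\end{document}
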